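\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{subsection}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\FF}{\mathscr F}
\newcommand{\KK}{\mathscr K}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\VV}{\mathscr V}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\qq}{\sim_{\QQ}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\newenvironment{para}[1]{\refstepcounter{subsection}\par\medskip\noindent
\textbf{(\thesubsection)\ #1}\ }{\par\smallskip}
\newenvironment{stat}[1]{\refstepcounter{subsection}\par\medskip\noindent
\textbf{(\thesubsection)\ #1}\ \itshape}{\par\smallskip}

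\title[The degree of Fano fourfolds]
{The degree of Fano fourfolds with a Calabi--Yau anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By a \emph{weak Fano variety} we mean a normal projective variety $X$ with
canonical singularities whose anticanonical divisor is nef and big. Its
\emph{degree} is the rational number $(-K_X)^{\dim X}$. Finding the largest
degree in a given dimension is a basic problem in the classification of Fano
varieties. For threefolds the answer is known.

\begin{stat}{Theorem (\cite{P1}, \cite{P2}, \cite{JLL}, \cite{JZZ}).}
A weak Fano threefold has degree at most $72$. A non-Gorenstein
$\QQ$-factorial terminal Fano threefold of Picard number one has degree at
most $125/2$.
\end{stat}

In the non-Gorenstein case these proofs depend on Reid's Riemann--Roch
formula, and hence on the classification of three-dimensional terminal
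singularities. No such classification is available for fourfolds. The
expected maximum in dimension four is $3528$, the degree of
$\PP(1,1,12,28,42)$. It is the maximum for toric varieties \cite{BKN} (see
also \cite{Ni}, \cite{AKN}), and Gorenstein fourfolds of Picard number one
were recently treated by Bie and Yu \cite{BY}. Birkar \cite{Bi} gave an
explicit but much larger bound in general. We prove the sharp bound for all
weak Fano fourfolds with an anticanonical Calabi--Yau threefold.

\begin{stat}{Theorem.}\label{main}
Let $X$ be a weak Fano fourfold. Assume that some member of $|-K_X|$ has a
non-uniruled component. Then $(-K_X)^4\le 3528$. Equality holds exactly when
the anticanonical model of $X$ is $\PP(1,1,12,28,42)$.
\end{stat}

The Gorenstein index, the Picard number and the base locus of $|-K_X|$ are
arbitrary here. The theorem also gives a four-dimensional answer to Fano's
question on threefolds with K3 hyperplane sections, in a form where the
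divisor need not be nef or move.

\begin{stat}{Corollary.}\label{cor}
Let $\Sigma$ be a smooth prime divisor of Kodaira dimension zero on a smooth
projective fourfold $Y$. Then $\vol(\Sigma)\le 3528$, unless $\Sigma$ is a
rational section of a rational $\PP^1$-fibration on $Y$.
\end{stat}

The assumption on $|-K_X|$ in Theorem \ref{main} is not automatic, and we have
not been able to remove it. So we do not settle the bound for fourfolds all of
whose anticanonical divisors are uniruled.

Here is an outline. In Section \ref{s4} we choose a movable curve class that
maximizes the minimal slope of the tangent sheaf. We show that the resulting
slopes are majorized by $(\frac12,\frac13,\frac17,\frac1{42})$. The reason is a
statement about the leaves of the Harder--Narasimhan foliations, proved in
Section \ref{s3} by constructing functions with small poles. Its only
numerical input is the classical computation with signatures of orbifold
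curves (cf.\ \cite{Ko94}), which takes the place of Reid's formula. In
Section \ref{s5} we estimate the degree in terms of the slopes by using jets.
This idea goes back to Ran and Clemens \cite{RC}, and a sharp form of it for
semistable tangent bundles is due to Lyu and Zhang \cite{LZ}. Foliations were
applied to degree bounds for threefolds in \cite{JLL} and \cite{JZZ}.
Section \ref{s6} finishes the proof and treats the equality case.

\section{Preliminaries}\label{s2}

The ground field is $\CC$. A \emph{form} on a variety is a nonzero rational
differential form of top degree. We freely use the minimal model program of
\cite{BCHM}. We also use that weak Fano varieties are rationally connected
\cite{Zh}. Put
\[
e_0=1,\qquad e_1=2,\qquad e_2=6,\qquad e_3=42,
\]
so that $e_r=e_{r-1}(e_{r-1}+1)$.

\begin{para}{Vanishing.}\label{van}
For an effective $\QQ$-divisor $A$ and a number $x\ge0$ put
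\[
A\up{x}:=\lfloor A_\red+xA\rfloor=\lceil (x+\varepsilon)A\rceil,
\qquad 0<\varepsilon\ll1 .
\]
Let $Y$ be smooth and projective, let $A$ be effective, nef and big, and let
$H$ be a nef integral divisor. Let $T$ be a smooth divisor such that
$T+A_\red$ is reduced with simple normal crossings (snc). By the
Kawamata--Viehweg vanishing theorem, the residue map
\[
H^0\bigl(Y,K_Y+T+H+A\up{x}\bigr)\longrightarrow
H^0\bigl(T,K_T+H|_T+(A|_T)\up{x}\bigr)
\]
is surjective.
\end{para}

\begin{para}{The different \cite[Chapter 4]{Ko}.}\label{diff}
Let $T$ be a prime divisor on a normal variety $G$, and let $\Omega$ be a form
with a simple pole along $T$. Let $\Theta\ge0$ be a $\QQ$-divisor not
containing $T$ such that $D:=\dv\Omega+T+\Theta$ is $\QQ$-Cartier. On the
normalization $T^\nu$ we have
\[
\dv(\operatorname{Res}_T\Omega)+\Diff(\Theta)=D|_{T^\nu},
\qquad \Diff(\Theta)\ge0 .
\]
The coefficient of $\Diff(\Theta)$ is at least $1$ along every prime divisor
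of $T^\nu$ that maps into $\lfloor\Theta\rfloor$. This follows from inversion
of adjunction for surfaces, since $(G,T+\Theta)$ is not plt there.
\end{para}

\begin{para}{Adjoint forms.}\label{adj}
Let $\Sigma$ be a reduced divisor on a normal projective variety $G$. Let
$Y\to G$ be a resolution on which the strict transform $\Sigma_Y$ is smooth. A
form $\Omega$ is \emph{adjoint to $\Sigma$} if $\dv_Y\Omega+\Sigma_Y\ge0$.
The pair $(Y,\Sigma_Y)$ is canonical. So the condition says that $\Omega$ has
at most simple poles along the components of $\Sigma$ and no pole along any
other divisorial valuation. In particular it does not depend on $Y$. It is
preserved by finite covers, if $\Sigma$ is replaced by its reduced preimage.
\end{para}

\begin{stat}{Lemma.}\label{psef}
Let $\Sigma$ be a smooth non-uniruled prime divisor on a smooth projective
variety $Y$. If $K_Y+\Sigma$ is not pseudoeffective, then $\Sigma$ is a
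rational section of a rational $\PP^1$-fibration on $Y$.
\end{stat}

\begin{proof}
A $(K_Y+\Sigma)$-MMP ends with a Mori fibre space $W\to Z$. It contracts only
uniruled divisors, so $\Sigma$ has a strict transform $\Sigma_W$. If the
general fibres of $\Sigma_W$ over its image in $Z$ had positive dimension,
they would be uniruled by adjunction. Hence $W\to Z$ has relative dimension
one and $\Sigma_W$ dominates $Z$. On a general fibre $\Sigma_W$ has degree
less than $2$.
\end{proof}

\begin{stat}{Corollary.}\label{eleph}
In Theorem \ref{main}, the non-uniruled component $\Sigma$ is itself a member
of $|-K_X|$ and has an adjoint form.
\end{stat}

\begin{proof}
Write the given member as $\Sigma+\Sigma'$ and take $Y$ as in \ref{adj}.
Since $Y$ is rationally connected, it does not dominate $\Sigma$. So
$K_Y+\Sigma_Y$ is pseudoeffective by Lemma \ref{psef}. Its image on $X$ is
linearly equivalent to $-\Sigma'$, whence $\Sigma'=0$. Thus $K_Y+\Sigma_Y$ is
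linearly equivalent to an exceptional divisor, and a pseudoeffective
exceptional divisor is effective.
\end{proof}

\begin{para}{Slopes and foliations.}
Let $X$ be a normal $\QQ$-factorial projective variety. Let $\alpha$ be a
movable curve class, that is, a class which is non-negative on effective
divisors. The slope of a torsion free sheaf $\FF$ is
$c_1(\FF)\cdot\alpha/\rk\FF$. Harder--Narasimhan filtrations exist, and
reflexive tensor products and symmetric powers of semistable sheaves are
semistable \cite{GKP}. For a foliation $\FF\subset T_X$ we write
$K_\FF=-c_1(\FF)$.
\end{para}

\begin{stat}{Theorem (\cite{Ou}, \cite{CP}).}\label{CP}
\begin{enumerate}
\item[(i)] If $X$ is log canonical and $-K_X$ is nef, then $c_1(\cQ)$ is
pseudoeffective for every torsion free quotient $\cQ$ of $T_X$.
\item[(ii)] Let $\FF\subset T_X$ be saturated, with $\mu_{\min}(\FF)>0$ and
$2\mu_{\min}(\FF)>\mu_{\max}(T_X/\FF)$. Then $\FF$ is a foliation whose
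general leaves are algebraic and have rationally connected closures.
\item[(iii)] Let $Y$ be smooth and projective and let $\Delta$ be an snc
$\QQ$-divisor with coefficients in $[0,1]$. Let $\FF$ be the foliation given
by a morphism with connected fibres. If $K_Y+\Delta$ is pseudoeffective on a
general fibre, then $K_\FF+\Delta$ is pseudoeffective.
\end{enumerate}
\end{stat}

Part (ii) is \cite[Theorems 1.1 and 1.4]{CP}, applied on a resolution. For
(iii), add to $\Delta$ a small ample divisor and a sufficiently ample divisor
from the base. Then apply \cite[Theorem 1.3]{CP} to the quotient of the
orbifold cotangent sheaf defined by $\FF$; see also \cite[\S4]{Dr}.

\section{Two constructions}\label{s3}

\begin{para}{}\label{marked}
A \emph{marked variety of type $(q,h)$}, where $q,h\in\QQ$, consists of a
normal projective variety $G$ of dimension $r\ge1$ and the following data:
\begin{enumerate}
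\item[(a)] an effective ample $\QQ$-Cartier $\QQ$-divisor $A$;
\item[(b)] a form $\omega$ with $\Delta:=-qA-\dv\omega\ \ge\ A_\red$;
\item[(c)] a reduced divisor $\Sigma$ which has an adjoint form and no common
component with $A$;
\item[(d)] a rational function $\varphi\ne0$ with $\dv\varphi+hA\ge\Sigma$.
\end{enumerate}
Clearly $h\ge0$. Put $a:=h-q$. The divisor $\dv(\omega/\varphi)+\Sigma$ is at
most $aA-A_\red$, and it is linearly equivalent to an effective divisor by
(c). Hence $a>0$. If $Y$ is a variety mapping to $G$, we write $A_Y$ for the
pull-back of $A$.
\end{para}

The first construction lowers the dimension.

\begin{stat}{Lemma.}\label{cut}
Let $G$ be marked of type $(q,h)$ with $r\ge2$. Let $g$ be a non-constant
rational function with $\dv g+dA\ge0$. Let $Z$ be a component of the divisor
of zeros of $g-\lambda$, where $\lambda\in\CC$ is general. Then the
normalization $Z^\nu$, with the restrictions of $A$ and $\varphi$ and the form
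$\operatorname{Res}_Z\frac{\omega}{g-\lambda}$, is marked of type $(q-d,h)$.
\end{stat}

\begin{proof}
Write $\dv(g-\lambda)+dA=Z+Z'$. Then $Z'\ge0$, the divisor $Z'+\Delta$ does
not contain $Z$, and
\[
\dv\frac{\omega}{g-\lambda}+Z+Z'+\Delta=-(q-d)A .
\]
So (b) follows from \ref{diff}. Take a resolution $Y$ as in \ref{adj} on which
$g$ is a morphism to $\PP^1$. The strict transform $Z_Y$ is a component of a
general fibre. Hence $\Sigma_Y|_{Z_Y}$ is smooth and
$K_{Z_Y}+\Sigma_Y|_{Z_Y}$ has a nonzero section. Each component of
$\Sigma_Y|_{Z_Y}$ contains a general point of a component of $\Sigma_Y$. So it
is not contracted on $Z^\nu$ and does not map into $A$. The image of
$\Sigma_Y|_{Z_Y}$ therefore satisfies (c) and (d).
\end{proof}

The second construction produces a function $g$ with small $d$. It is based on
the following fact.

\begin{stat}{Lemma.}\label{pluri}
Let $T$ be a smooth projective variety of dimension $s\in\{1,2\}$ with
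$p_g(T)>0$. Let $B$ be a reduced snc divisor which supports a big divisor.
Then $h^0\bigl(e_s(K_T+B)\bigr)\ge2$.
\end{stat}

\begin{proof}
For $s=1$ this is Riemann--Roch. Let $s=2$ and let $\eta$ be a holomorphic
form on $T$. The divisor $K_T+B$ is big. Let $P=K_T+\Gamma$ be the pull-back
of the log canonical divisor of the log canonical model of $(T,B)$. Then $P$
is nef and big and $\Gamma\le B$. After blowing up $T$ and adding the new
exceptional curves to $B$, we may assume that $B\cup\operatorname{Supp}\Gamma$
is snc. This does not change the log plurigenera.

Since $B$ supports a big divisor, it has a component $C$ with $P\cdot C>0$.
Its coefficient in $\Gamma$ is $1$. Adjunction on the log canonical model,
whose boundary is reduced, gives
\[
P|_C=K_C+\sum_{i=1}^{l}\Bigl(1-\frac1{r_i}\Bigr)p_i,
\qquad r_i\in\{2,3,\dots,\infty\}.
\]
For $m\ge1$ put $M_m:=(m+1)K_T+C+\lceil m\Gamma\rceil$. Then
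\[
M_m|_C=(m+1)K_C+\sum_i\Bigl\lceil m\Bigl(1-\frac1{r_i}\Bigr)\Bigr\rceil p_i .
\]
We claim that this divisor has a nonzero section for some $m\le5$. If $C$ is
not rational, take $m=1$. If $C$ is rational, then $\sum(1-1/r_i)>2$. In this
case the following choices give $\deg M_m|_C\ge0$:
\[
\begin{array}{|c||c|c|c|c|}
\hline
(r_i)& l\ge4&(\ge3,\ge3,\ge3)&(2,\ge4,\ge4)&(2,3,\ge7)\\
\hline
m&1&2&3&5\\
\hline
\end{array}
\]
Since $M_m-C=K_T+\lceil mP\rceil$, the section lifts to $T$ by
Kawamata--Viehweg vanishing. We have $C+\lceil m\Gamma\rceil\le(m+1)B$, with
equality along $C$. So we obtain a section of $(m+1)(K_T+B)$ that does not
vanish along $C$. The section $\eta^{m+1}$ does vanish along $C$. Multiplying
both by $\eta^{5-m}$ gives two independent sections of $6(K_T+B)$.
\end{proof}

\begin{stat}{Lemma.}\label{func}
Let $G$ be marked of type $(q,h)$ with $q>0$ and $r\le3$. Put $c:=e_{r-1}$.
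Let $Y\to G$ be any resolution such that $\Sigma_Y$ is smooth and
$\Sigma_Y+(A_Y)_\red$ is snc. Then there is a non-constant rational function
$g$ such that
\begin{equation}\label{eqfunc}
\dv_Y(g\omega)+A_Y\up{h+(c-1)a}\ge0 .
\end{equation}
In particular, $\dv g+caA\ge0$ on $G$.
\end{stat}

\begin{proof}
The last assertion follows from \eqref{eqfunc} and \ref{marked}(b). Consider
the space of forms
\[
U:=H^0\bigl(Y,\ K_Y+\Sigma_Y+A_Y\up{(c-1)a}\bigr).
\]
If $g\omega/\varphi\in U$, then $g$ satisfies \eqref{eqfunc}, because
$\dv_Y\varphi\ge\Sigma_Y-hA_Y$. The space $U$ contains an adjoint form
$\Omega$. So if the lemma fails, then $\dim U=1$ and we may take
$\Omega=\omega/\varphi$. Assume this.

Since $q>0$, we have $p_g(Y)=0$. If $r=1$, then $Y\simeq\PP^1$ and
$\deg\Sigma\ge2$. Hence $\dim U\ge2$, a contradiction.

Let $r\ge2$. The form $\Omega$ has a simple pole along some component $T$ of
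$\Sigma_Y$, and its residue $\eta$ is a holomorphic form on $T$. Let
$T_0\subset G$ be the image of $T$ and put
$\Theta:=\Delta+\dv\varphi+hA-T_0$. Then
\[
\dv\Omega+T_0+\Theta=aA,\qquad \Theta\ge A_\red .
\]
This equality shows that $\Theta$ does not contain $T_0$. Put
$B:=(A_T)_\red$ and $D:=\dv\eta+B$. By \ref{diff}, the image of $D$ on
$T_0^\nu$ is at most the pull-back of $aA$.

Let $u$ be a rational function on $T$ with $\dv u+cD\ge0$. Pushing down to
$T_0^\nu$ and pulling back, we get $\dv u+caA_T\ge0$. A convex combination of
these two inequalities gives $\dv u+D+(c-1)aA_T\ge0$, that is,
\[
u\eta\in H^0\bigl(T,\ K_T+A_T\up{(c-1)a}\bigr).
\]
By Lemma \ref{pluri} this space has dimension at least $2$. By \ref{van} all
its elements are residues of elements of $U$. This is a contradiction.
\end{proof}

\begin{stat}{Corollary.}\label{type}
If $G$ is marked of type $(q,h)$ and $r\le3$, then $q\le(1-1/e_r)h$.
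\end{stat}

\begin{proof}
We must show that $h\le e_ra$, and we may assume $q>0$. If $r=1$, then
$G\simeq\PP^1$. Condition (b) gives $q\deg A\le1$, while (c) and (d) give
$h\deg A\ge2$. If $r\ge2$, Lemmas \ref{func} and \ref{cut} produce a marked
variety of dimension $r-1$ and type $(q-e_{r-1}a,\,h)$. By induction,
$h\le e_{r-1}(a+e_{r-1}a)=e_ra$.
\end{proof}

We will apply this in the following birational form.

\begin{stat}{Proposition.}\label{key}
Let $Y$ be a smooth projective rationally connected variety of dimension
$r\le3$. Let $B$ be a reduced snc divisor and let $L$ be a nef and big
$\QQ$-divisor. Assume that
\begin{enumerate}
\item[(i)] $L$ is $\QQ$-linearly equivalent to a $\QQ$-divisor supported on
$B$;
\item[(ii)] there is a smooth divisor $\Sigma$ with an adjoint form such that
$L-\Sigma$ is $\QQ$-effective.
\end{enumerate}
Then $K_Y+B+(1-1/e_r)L$ is pseudoeffective.
\end{stat}

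\begin{proof}
We use induction on $r$. For $r=1$ we have $\deg B\ge1$ and $\deg L\ge2$, so
the claim holds. Let $r\ge2$. Since $p_g(Y)=0$, some component of $\Sigma$ has
positive geometric genus. Since $H^1(K_Y)=0$, this component has an adjoint
form. So we may assume that $\Sigma$ is irreducible and not uniruled.

Put $\theta:=1-1/e_r$ and suppose that $K_Y+B+\theta L$ is not
pseudoeffective. This remains true after adding a small ample divisor $H$. The
divisor $B+\theta L+H$ is $\QQ$-linearly equivalent to a klt boundary. The MMP
therefore gives a birational contraction $Y\dashrightarrow G$ and a Mori fibre
space $G\to Z$. The image of $H$ is big, so $-(K_G+B_G+\theta L_G)$ is ample
over $Z$. Here the subscript $G$ denotes push-forward.

Suppose that $\dim Z>0$. Blow up $Y$ so that it dominates $G$, adding the
exceptional divisors to $B$ and keeping $B$ snc and $\Sigma$ smooth. A general
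fibre of $Y\to Z$ satisfies the assumptions of the proposition, and
$K_Y+B+\theta L$ is not pseudoeffective on it. This contradicts the induction
hypothesis.

So $G$ is a $\QQ$-factorial klt Fano variety of Picard number one. By (i), the
reduced divisor $A:=B_G$ is nonzero, hence ample. The divisor $\Sigma$ is not
contracted. It is not a component of $A$, because $K_G+\Sigma_G$ is effective
and $-(K_G+A)$ is ample. Write
\[
K_G+A\qq-qA,\qquad \Sigma_G\qq hA .
\]
By (ii) we have $q>\theta h$. For some $m$ there are an $m$-canonical form
with divisor $-m(q+1)A$ and a function with divisor $m(\Sigma_G-hA)$. Let
$\pi\colon G'\to G$ be the normalization of $G$ in a field generated by their
$m$-th roots $\omega$ and $\varphi$. This cover is \'etale in codimension one
over $G\setminus A$. By the Hurwitz formula,
\[
\dv\omega+(\pi^*A)_\red=-q\,\pi^*A,\qquad
\dv\varphi+h\,\pi^*A=\pi^*\Sigma_G .
\]
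Thus $G'$ is marked of type $(q,h)$, contrary to Corollary \ref{type}.
\end{proof}

\section{Slopes of the tangent sheaf}\label{s4}

\begin{para}{Main assumption.}\label{ass}
In Sections \ref{s4} and \ref{s5}, $X$ is as in Theorem \ref{main},
$L:=-K_X$, and $\Sigma\in|L|$ is the divisor of Corollary \ref{eleph}. Passing
to a small $\QQ$-factorialization, we assume that $X$ is $\QQ$-factorial. Then
$X$ is a Mori dream space \cite{BCHM}. Its cone $\Eff(X)$ of effective
divisors is rational polyhedral, and numerical equivalence of $\QQ$-divisors
is the same as $\QQ$-linear equivalence.
\end{para}

\begin{stat}{Lemma.}\label{alpha}
There is a movable class $\alpha$ with $L\cdot\alpha=1$ such that
$b:=\mu_{\min}(T_X)$ is positive and
\begin{equation}\label{dual}
bL\ \qq\ \sum_i\lambda_i\frac{c_1(\cQ_i)}{\rk\cQ_i}+B,
\qquad\lambda_i>0,\quad\sum_i\lambda_i=1 .
\end{equation}
Here the $\cQ_i$ are torsion free quotients of $T_X$ of slope $b$, and $B$ is
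an effective $\QQ$-divisor with $B\cdot\alpha=0$.
\end{stat}

\begin{proof}
Let $S$ be the set of classes $c_1(\cQ)/\rk\cQ$, where $\cQ$ runs over the
nonzero torsion free quotients of $T_X$. By Theorem \ref{CP}(i),
$S\subset\Eff(X)$. Moreover $0\notin S$. Otherwise some $\det\cQ$ becomes
trivial on a cover of $X$ which is \'etale in codimension one. That cover is a
weak Fano variety with a nonzero reflexive $p$-form for some $p>0$. This is
impossible by \cite[Theorem 5.1]{GKKP}.

The set $S$ lies in a lattice. By the lemmas of Gordan and Dickson, there is a
finite subset $S_0\subset S$ with $S\subset S_0+\Eff(X)$. So for every movable
$\alpha$ the minimal slope of $T_X$ equals $\min_{\xi\in S_0}\xi\cdot\alpha$.
It is positive in the interior of the movable cone. Since $L$ is big, the
movable classes with $L\cdot\alpha=1$ form a compact rational polytope. Choose
$\alpha$ in this polytope where the minimal slope takes its largest value $b$.

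By linear programming duality, there is a rational convex combination $\xi$ of
elements of $S_0$ such that $bL-\xi$ is non-negative on the whole polytope.
Thus $bL-\xi$ is the class of an effective $\QQ$-divisor $B$. Intersecting
with $\alpha$ gives the remaining assertions.
\end{proof}

From now on all slopes are taken with respect to this $\alpha$. Let
\[
\mu_1\ge\mu_2\ge\mu_3\ge\mu_4=b>0,\qquad \sum\mu_i=1,
\]
be the slopes of the Harder--Narasimhan factors of $T_X$, each repeated
according to its rank. By Theorem \ref{CP}(ii), the members of the filtration
are foliations with algebraic rationally connected leaves.

\begin{stat}{Proposition.}\label{sums}
If $r\le3$ and $\mu_r>\mu_{r+1}$, then $\mu_1+\dots+\mu_r\le1-1/e_r$.
\end{stat}

\begin{proof}
Let $\FF$ be the member of the filtration of rank $r$. Let $\KK_i$ be the
kernel of $T_X\to\cQ_i$. The sheaf $\cQ_i$ has the minimal slope $b$. So it is
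semistable, $\FF\subset\KK_i$, and $\mu_{\min}(\KK_i)\ge b$. By Theorem
\ref{CP}(ii), $\KK_i$ is an algebraically integrable foliation.

Take a log resolution $\pi\colon Y\to X$ of $(X,B+\Sigma)$ on which $\FF$ and
all the $\KK_i$ are given by morphisms. Let $B_Y$ be the reduced sum of the
strict transform of $B$ and all exceptional divisors. Let $Z\subset Y$ be a
general fibre of the morphism defining $\FF$.

The pull-back of a form on the base of $\KK_i$ is a rational section of
$\det\cQ_i^*$. Its zeros and poles do not dominate that base. So their strict
transforms are disjoint from $Z$. By \eqref{dual}, $\pi^*L|_Z$ is therefore
$\QQ$-linearly equivalent to a divisor supported on $B_Y|_Z$. The smooth
divisor $\Sigma_Y|_Z$ has an adjoint form, and $(\pi^*L-\Sigma_Y)|_Z$ is
$\QQ$-effective. By Proposition \ref{key}, the divisor
$K_Y+B_Y+(1-1/e_r)\pi^*L$ is pseudoeffective on $Z$.

Let $H$ be ample on $Y$. Apply Theorem \ref{CP}(iii) to the sum of $B_Y$ and a
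general effective $\QQ$-divisor equivalent to
$(1-1/e_r)\pi^*L+\varepsilon H$. Push down to $X$ and let $\varepsilon\to0$.
We find that $K_\FF+B_\red+(1-1/e_r)L$ is pseudoeffective. It remains to
intersect with $\alpha$ and use $B_\red\cdot\alpha=0$.
\end{proof}

\begin{stat}{Corollary.}\label{prod}
We have $\mu_1\mu_2\mu_3\mu_4\ge1/1764$, with equality only for
$(\mu_i)=(\frac12,\frac13,\frac17,\frac1{42})$. If $\mu_3=\mu_4$, then
$\mu_1\mu_2\mu_3\mu_4\ge1/864$.
\end{stat}

\begin{proof}
By Proposition \ref{sums}, the vertices of the Harder--Narasimhan polygon lie
on or below the concave polygon with slopes
$\frac12,\frac13,\frac17,\frac1{42}$. So this vector majorizes $(\mu_i)$. If
$\mu_3=\mu_4$, the same holds for $(\frac12,\frac13,\frac1{12},\frac1{12})$.
Now use the strict concavity of the logarithm.
\end{proof}

\section{Estimates for the degree}\label{s5}

\begin{para}{}\label{jets}
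Let $\FF$ be a member of the Harder--Narasimhan filtration of $T_X$, of rank
$r$, and let $M$ be a Cartier divisor. Let $w_1\le w_2\le\cdots$ be the
numbers $\nu_1\mu_1+\dots+\nu_r\mu_r$, $\nu\in\ZZ_{\ge0}^r$, listed with
multiplicity. Then
\begin{equation}\label{count}
\#\{i\mid w_i\le t\}\sim\frac{t^r}{r!\,\mu_1\cdots\mu_r},\qquad t\to\infty .
\end{equation}
We work on a smooth open subset of $X$, with complement of codimension at
least two, where the filtration consists of subbundles. Let $J^k_\FF(M)$ be
the bundle of $k$-jets of sections of $M$ along the leaves of $\FF$.
\end{para}

\begin{stat}{Lemma.}\label{jetlem}
If $\VV\subset J^k_\FF(M)$ is a subsheaf of rank $N$, then
\[
c_1(\VV)\cdot\alpha\le\sum_{i=1}^N(M\cdot\alpha-w_i).
\]
\end{stat}

\begin{proof}
The jet bundle is filtered with quotients $S^j\FF^*(M)$, $0\le j\le k$. Refine
this filtration by means of the Harder--Narasimhan filtration of $\FF$. The
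new quotients are twists by $M$ of tensor products of symmetric powers of
semistable sheaves, so they are semistable. Their slopes, repeated according
to rank, are the numbers $M\cdot\alpha-\sum\nu_i\mu_i$ with $\sum\nu_i\le k$.
Apply semistability to the quotients of the induced filtration of $\VV$.
\end{proof}

\begin{para}{Case $\mu_3=\mu_4$.}\label{case1}
Take $\FF=T_X$ and $M=mL$ with $m$ sufficiently divisible, and put
$N:=h^0(mL)$. For $k\gg0$ the trivial bundle $H^0(mL)\otimes\OO_X$ is a
subsheaf of $J^k_\FF(mL)$. By Lemma \ref{jetlem}, the mean of $w_1,\dots,w_N$
is at most $m$. By \eqref{count}, this mean is asymptotic to $\frac45w_N$, and
$N\sim w_N^4/(24\,\mu_1\mu_2\mu_3\mu_4)$. Letting $m\to\infty$ and using
Corollary \ref{prod}, we get
\[
L^4\le\frac{(5/4)^4}{\mu_1\mu_2\mu_3\mu_4}\le\Bigl(\frac54\Bigr)^4\cdot864<2110 .
\]
\end{para}

\begin{para}{Case $\mu_3>\mu_4$.}\label{case2}
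Let $\FF$ be the member of the filtration of rank three. On a resolution
$\pi\colon Y\to X$ it is given by a morphism $f\colon Y\to\PP^1$ with
connected fibres. Let $F\subset X$ be the image of a general fibre. The
differential of $f$ gives
\begin{equation}\label{normal}
c_1(T_X/\FF)\sim2F-R,\qquad R\ge0 .
\end{equation}
In particular, $2F\cdot\alpha\ge\mu_4>0$.

Let $M$ be a big $\QQ$-divisor and let $m$ be sufficiently divisible. Let
$\bigoplus_{i=1}^N\OO_{\PP^1}(j_i)$ be the globally generated part of the
bundle $f_*\OO_Y(m\pi^*M)$. Then
\[
h^0(mM)=N+\sum j_i,\qquad N=O(m^3).
\]
Taking jets along the leaves is linear over functions pulled back from
$\PP^1$. So, in codimension one on $X$, we obtain a map
\[
\bigoplus_{i=1}^N\OO_X(j_iF)\longrightarrow J^k_\FF(mM).
\]
It is injective for $k\gg0$, because the general fibre of $f$ is irreducible.
By Lemma \ref{jetlem} and \eqref{count},
\[
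(F\cdot\alpha)\sum j_i\ \le\ \sum_{i\ge1}\max(mM\cdot\alpha-w_i,\,0)
\ \sim\ \frac{(mM\cdot\alpha)^4}{24\,\mu_1\mu_2\mu_3}.
\]
Together with Corollary \ref{prod} this gives
\begin{equation}\label{chain}
\frac{\vol(M)}{(M\cdot\alpha)^4}\le\frac1{\mu_1\mu_2\mu_3\,(F\cdot\alpha)}
\le\frac2{\mu_1\mu_2\mu_3\mu_4}\le3528 .
\end{equation}
\end{para}

\section{Proof of the main theorem}\label{s6}

The inequality $(-K_X)^4\le3528$ follows from \ref{case1} and from
\eqref{chain} with $M=L$. The variety $\PP:=\PP(1,1,12,28,42)$ is Gorenstein
and canonical, and $-K_\PP=\OO(84)$ is globally generated. So it satisfies the
assumption of Theorem \ref{main}. Its degree is $84^4/(12\cdot28\cdot42)=3528$.
It remains to show that there is no other anticanonical model of this degree.

\begin{stat}{Lemma.}\label{84}
In the notation of \ref{ass}, assume that $L^4=3528$. Then the anticanonical
model $\bar X$ of $X$ carries a pencil whose general member $A$ is a prime
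divisor with $-K_{\bar X}\sim84A$.
\end{stat}

\begin{proof}
We are in case \ref{case2}, and all inequalities in \eqref{chain} are
equalities for $M=L$. Hence $\mu_4=1/42$ and $R\cdot\alpha=0$. The only
torsion free quotient of $T_X$ of slope $\mu_4$ is $T_X/\FF$. So \eqref{dual}
and \eqref{normal} give
\[
L\qq42(2F-R+B).
\]
By \eqref{chain}, $\vol\bigl(L+t(R+B)\bigr)\le\vol(L)$ for all rational
$t\ge0$. The derivative of the left-hand side at $t=0$ is $4L^3\cdot(R+B)$
\cite{BFJ}. Therefore $R+B$ is contracted on $\bar X$. Thus
$-K_{\bar X}\qq84A$, where $A$ is the image of $F$.

If $K_{\bar X}+84A\not\sim0$, this torsion class defines a non-trivial cyclic
cover which is \'etale in codimension one. The cover satisfies the assumptions
of Theorem \ref{main} and has degree at least $2\cdot3528$, which is
impossible.
\end{proof}

Choose a form $\omega$ and a function $\varphi$ on $\bar X$ with
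$\dv\omega=-84A$ and $\dv\varphi=\Sigma-84A$. Here $\Sigma$ now denotes the
divisor of Corollary \ref{eleph} on $\bar X$. Then $\bar X$ is marked of type
$(83,84)$.

\begin{stat}{Lemma.}\label{coord}
There are algebraically independent rational functions $g_1,\dots,g_4$ on
$\bar X$ with $\dv g_i+d_iA\ge0$, where $(d_1,\dots,d_4)=(1,12,28,42)$.
\end{stat}

\begin{proof}
The pencil gives $g_1$. Assume that $g_1,\dots,g_i$ have been found, where
$i\le3$. Take a log resolution $Y$ of $(\bar X,A+\Sigma)$ on which they are
morphisms to $\PP^1$. Let $H_j=g_j^{-1}(\lambda_j)\subset Y$ be general
fibres, and let $Z$ be a component of $H_1\cap\dots\cap H_i$.

Apply Lemma \ref{cut} $i$ times. It shows that $Z$ is a resolution of a marked
variety of dimension $4-i$ and type $(84-a,\,84)$, where
$a=1+d_1+\dots+d_i$. Its form $\omega_Z$ is the iterated residue of
$\omega/\prod_j(g_j-\lambda_j)$. Put $c:=e_{3-i}$ and $x:=84+(c-1)a$. We have
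\[
\begin{array}{|c||c|c|c|}
\hline
i&1&2&3\\
\hline
a&2&14&42\\
\hline
ca&12&28&42\\
\hline
\end{array}
\]
so $ca=d_{i+1}$. By Lemma \ref{func}, there is a non-constant function $g$ on
$Z$ with $g\omega_Z\in H^0(K_Z+A_Z\up{x})$. Extend this form by zero to the
other components of $H_1\cap\dots\cap H_i$. Applying \ref{van} $i$ times, we
lift it to a form
\[
\frac{g_{i+1}\,\omega}{\prod_j(g_j-\lambda_j)}\in
H^0\Bigl(Y,\ K_Y+\sum_jH_j+A_Y\up{x}\Bigr),\qquad g_{i+1}|_Z=g .
\]
On $\bar X$ this gives
\[
\dv g_{i+1}\ \ge\ \Bigl(84-\sum_{j\le i}d_j-1-x\Bigr)A=-d_{i+1}A .
\]
Since $g$ is not constant, $dg_1\wedge\dots\wedge dg_{i+1}\ne0$ at a general
point of $Z$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The functions $1,g_1,\dots,g_4$ define a dominant rational map
$\bar X\dashrightarrow\PP$. Let $\pi\colon Y\to\bar X$ be a resolution on
which it becomes a morphism $\psi$. By Lemma \ref{coord}, every monomial of
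weighted degree $84$ gives a section of $84A$. Hence
\[
\pi^*(84A)\qq\psi^*\OO_\PP(84)+E,\qquad E\ge0 .
\]
Comparing volumes, we get $3528\ge3528\deg\psi$. So $\psi$ is birational, and
subtracting $E$ does not change the volume of the nef and big divisor
$\pi^*(84A)$. This forces $E=0$ \cite[Theorem A]{FKL}. Thus $\bar X$ and $\PP$
are ample models of the same divisor, and $\bar X\simeq\PP$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $\Sigma$ is big. By Lemma \ref{psef} we may also assume
that $K_Y+\Sigma$ is pseudoeffective. Since $\Sigma$ is prime and big, it is
$\QQ$-linearly equivalent to the sum of an ample divisor and an effective
divisor not containing $\Sigma$. Hence it is $\QQ$-linearly equivalent to a
big klt boundary. By \cite{BCHM}, $(Y,\Sigma)$ has a minimal model
$(W,\Sigma_W)$ with $K_W+\Sigma_W$ semiample. The big divisor $\Sigma$ is not
contracted, so this pair is canonical.

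The divisor $\Sigma_W$ dominates the image of the morphism defined by
$K_W+\Sigma_W$. By adjunction, this image has dimension at most
$\kappa(\Sigma)=0$. So $K_W+\Sigma_W\qq0$ and $W$ is of Fano type. A
$\Sigma_W$-MMP is crepant for $(W,\Sigma_W)$. It ends with a weak Fano
fourfold $W'$ such that $-K_{W'}\qq\Sigma_{W'}$ and
$(-K_{W'})^4\ge\vol(\Sigma)$. Now apply Theorem \ref{main} to the cyclic cover
of $W'$ defined by the torsion class $K_{W'}+\Sigma_{W'}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{P1} Yu. Prokhorov. On the degree of Fano threefolds with canonical
Gorenstein singularities. \emph{Sb. Math.}, 196(1), 2005.

\bibitem{P2} Yu. Prokhorov. The degree of $\QQ$-Fano threefolds.
arXiv:math/0610026.

\bibitem{JLL} C. Jiang, H. Liu, and J. Liu. Optimal upper bound for degrees of
canonical Fano threefolds of Picard number one. arXiv:2501.16632.

\bibitem{JZZ} C. Jiang, T. Zhang, and Y. Zou. A canonical Fano threefold has
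degree $\le72$. arXiv:2510.06856.

\bibitem{BKN} G. Balletti, A. Kasprzyk, and B. Nill. On the maximum dual
volume of a canonical Fano polytope. \emph{Forum Math. Sigma}, 10, 2022.

\bibitem{Ni} B. Nill. Volume and lattice points of reflexive simplices.
\emph{Discrete Comput. Geom.}, 37:301--320, 2007.

\bibitem{AKN} G. Averkov, J. Kr\"umpelmann, and B. Nill. Largest integral
simplices with one interior integral point: solution of Hensley's conjecture
and related results. \emph{Adv. Math.}, 274:118--166, 2015.

\bibitem{BY} P. Bie and Z. Yu. Sharp anticanonical volume bounds for
Gorenstein Fano fourfold of Picard number one. arXiv:2610.09419.

\bibitem{Bi} C. Birkar. Anticanonical volume of Fano 4-folds.
arXiv:2205.05288.

\bibitem{Ko94} J. Koll\'ar. Log surfaces of general type; some remarks.
\emph{Contemp. Math.}, 162:261--275, 1994.

\bibitem{RC} Z. Ran and H. Clemens. A new method in Fano geometry.
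\emph{Internat. Math. Res. Notices}, (10):527--549, 2000.

\bibitem{LZ} K. Lyu and K. Zhang. Quantized volume comparison for Fano
manifolds, II. arXiv:2608.17397.

\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan. Existence of
minimal models for varieties of log general type. \emph{J. Amer. Math. Soc.},
23:405--468, 2010.

\bibitem{Zh} Q. Zhang. Rational connectedness of log $\QQ$-Fano varieties.
\emph{J. Reine Angew. Math.}, 590:131--142, 2006.

\bibitem{Ko} J. Koll\'ar. \emph{Singularities of the minimal model program}.
Cambridge University Press, 2013.

\bibitem{GKP} D. Greb, S. Kebekus, and T. Peternell. Movable curves and
semistable sheaves. \emph{Int. Math. Res. Not.}, (2):536--570, 2016.

\bibitem{Ou} W. Ou. On generic nefness of tangent sheaves. \emph{Math. Z.},
304, 2023.

\bibitem{CP} F. Campana and M. P\u aun. Foliations with positive slopes and
birational stability of orbifold cotangent bundles. \emph{Publ. Math. IH\'ES},
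129:1--49, 2019.

\bibitem{Dr} S. Druel. On foliations with nef anti-canonical bundle.
\emph{Trans. Amer. Math. Soc.}, 369:7765--7787, 2017.

\bibitem{GKKP} D. Greb, S. Kebekus, S. Kov\'acs, and T. Peternell.
Differential forms on log canonical spaces. \emph{Publ. Math. IH\'ES},
114:87--169, 2011.

\bibitem{BFJ} S. Boucksom, C. Favre, and M. Jonsson. Differentiability of
volumes of divisors and a problem of Teissier. \emph{J. Algebraic Geom.},
18:279--308, 2009.

\bibitem{FKL} M. Fulger, J. Koll\'ar, and B. Lehmann. Volume and Hilbert
function of $\mathbb R$-divisors. \emph{Michigan Math. J.}, 65:371--387, 2016.

\end{thebibliography}

\end{document}
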